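\documentclass[10pt,reqno]{amsart}
\usepackage{amssymb,mathrsfs,tikz-cd}
\usepackage[hidelinks]{hyperref}

\newcommand{\B}{\mathrm{B}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Zh}{\hat{\mathbb Z}}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\uG}{\underline{\Gamma}{}}
\newcommand{\cX}{\check{\Lambda}}
\newcommand{\sB}{\mathscr B}
\newcommand{\sG}{\mathscr G}
\newcommand{\sL}{\mathscr L}
\newcommand{\sN}{\mathscr N}
\newcommand{\sO}{\mathscr O}
\newcommand{\sP}{\mathscr P}
\newcommand{\sT}{\mathscr T}
\newcommand{\sY}{\mathscr Y}
\newcommand{\sZ}{\mathscr Z}
\newcommand{\act}{\mathrm{act}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Ant}{Ant}
\DeclareMathOperator{\Pol}{Pol}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Fib}{Fib}
\DeclareMathOperator{\Cofib}{Cofib}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Quad}{Quad}
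\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator*{\colim}{colim}

\newtheorem{thm}[subsubsection]{Theorem}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem{prop}[subsubsection]{Proposition}
\newtheorem{lem}[subsubsection]{Lemma}
\newtheorem{cor}[subsubsection]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[subsubsection]{Definition}
\newtheorem{eg}[subsubsection]{Example}
\newtheorem{rem}[subsubsection]{Remark}
\newtheorem{void}[subsubsection]{}
\numberwithin{equation}{section}

\title[Metaplectic covers and the flag scheme]{\'Etale metaplectic covers and line bundles on the flag scheme}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We classify the \'etale metaplectic covers of an arbitrary reductive group scheme in terms of its based root datum and the equivariant line bundles on its flag scheme. Zhao's classification needs a Borel subgroup or a maximal torus, and coefficients whose order is invertible on the base. We remove both hypotheses, and we extend the classification to disconnected groups.
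\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section*{Introduction}

The purpose of this article is to classify the \'etale metaplectic covers of a reductive group scheme $G\to S$ without making any choice inside $G$, and without restricting the order of the coefficient group $A$. Such a cover is a morphism of pointed stacks $\B G\to\B^4A(1)$. The notion goes back to Deligne \cite{Del}, who treated simply connected groups. It was developed by Zhao \cite{Zhao}, who attached to it covering groups over local and global fields as well as an L-group.

The classification available so far is \cite[Theorem A]{Zhao}, which is modelled on the theorem of Brylinski and Deligne on central extensions by $K_2$ \cite[Theorem 7.2]{BD}. It is subject to two hypotheses:
\begin{enumerate}
\item $G$ comes with a Borel subgroup or, in a variant, with a maximal torus. The classifying functor depends on this choice \cite[\S5.2]{Zhao};
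\item the order of $A$ is invertible on $S$.
\end{enumerate}

The first hypothesis excludes, for instance, the automorphism group of the tangent bundle of $\mathbb P^2_{\mathbb C}$, which has no subgroup of either kind. The second excludes every nonzero $A$ when $S=\Spec(\Z)$. We shall remove both, and then allow $G$ to be disconnected.

\subsection{Classification}

\begin{void}\emph{Coefficients.}
Let $S$ be any scheme. Let $A$ be a finite commutative group scheme over $S$ which is either \'etale or of multiplicative type. In the first case we keep the formula $A(1):=A\otimes\Gm[-1]$ of \cite{Zhao}. In the second case we define $A(1)$ by the syntomic complexes of Bhatt and Lurie \cite{BL}, so that $\mu_N(1)=\Z/N(2)$. In both cases $A(-1)$ is a sheaf of abelian groups and $\B^2A$ classifies fppf $A$-gerbes. If the order of $A$ is invertible, these are the usual Tate twists. See Example \ref{eg-coefficients} for details.
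\end{void}

\begin{void}\emph{Line bundles on the flag scheme.}
Let $G\to S$ be a reductive group scheme. Its based root datum consists of \'etale sheaves on $S$. We write $\Lambda$ for the cocharacters, $\cX$ for the characters, $\Delta\subset\Lambda$ for the simple coroots, and $\check\alpha$ for the root corresponding to $\alpha\in\Delta$.

Let $\sB\to S$ be the scheme of Borel subgroups of $G$. The $G$-equivariant line bundles on $\sB$ form a Picard stack $\sP$ over $S$. It is an extension of $\cX$ by $\B\Gm$. Tensoring with $A(-1)$ and pushing out along $\B\Gm\otimes A(-1)\to\B^2A$, we obtain an extension:
$$
\B^2A\to\sP_A\xrightarrow{\wt}\cX\otimes A(-1).
$$
Each $\alpha\in\Delta$ defines a fibration of $\sB$ by conics, whose relative cotangent bundle $\sL_\alpha$ is a section of $\sP$ of weight $\check\alpha$. For $a\in A(-1)$, we write $\sL_\alpha^a$ for the image of $\sL_\alpha\otimes a$ in $\sP_A$.

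We also use the complex $H^{(2)}(\Lambda)$ of \cite[\S4.1]{Zhao}, recalled in \S\ref{sect-theta}. It is an extension of $\Lambda$ by $\B(\wedge^2\Lambda)$, and each $\lambda\in\Lambda$ has a preferred lift to it.
\end{void}

\begin{thmx}\label{thmx-A}
Let $G$ be any reductive group scheme over any scheme $S$, and let $A$ be finite \'etale or finite of multiplicative type, of any order. Then $\uG_e(\B G,\B^4A(1))$ is canonically equivalent to the sheaf of quadruples $(Q,F,h,\varphi)$ consisting of:
\begin{enumerate}
\item a quadratic form $Q:\Lambda\to A(-1)$, with symmetric form $b$;
\item a $\Z$-linear morphism $F:H^{(2)}(\Lambda)\to\sP_A$ such that $F(\lambda)$ has weight $b(\lambda,-)$ for all $\lambda\in\Lambda$;
\item an isomorphism $h$ from the restriction of $F$ to $\B(\wedge^2\Lambda)$ to the sign $(-1)^b$ of \tn{\S\ref{void-theta}};
\item isomorphisms $\varphi_\alpha:F(\alpha)\cong\sL_\alpha^{Q(\alpha)}$ for $\alpha\in\Delta$.
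\end{enumerate}
The equivalence is $\Z$-linear and compatible with base change and with isomorphisms of $G$.
\end{thmx}

\begin{void}
Comparing weights in (4) gives $b(\alpha,-)=Q(\alpha)\check\alpha$, so $Q$ is automatically \emph{strict} in the sense of \cite{Zhao}. A Borel subgroup splits the extension $\sP_A$, and the quadruples then take the form found in \emph{op.cit.}, see Remark \ref{rem-borel}.

The pair $(\sP,\{\sL_\alpha\})$ is a geometric form of the Tits algebras of $G$ \cite{Tits}. It cannot be omitted from the statement, because the covers of $G$ are not determined by its based root datum. For example, let $D$ be a central simple algebra of degree $8$ over a field. We show in Example \ref{eg-sl8} that a certain strict form is realized by a double cover of $\mathrm{SL}_1(D)/\mu_2$ if and only if $4[D]=0$.
\end{void}

\subsection{Gerbes and disconnected groups}

\begin{void}
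The objects $\Lambda$, $\Delta$, $\sP$, $\sL_\alpha$ do not involve the base point of $\B G$. They are defined for every \emph{reductive gerbe} $\sG\to S$, by which we mean a stack \'etale locally isomorphic to the classifying stack of a reductive group scheme. When there is no base point, one more datum is needed.
\end{void}

\begin{thmx}\label{thmx-B}
Let $\sG$ be a reductive gerbe over an algebraic stack $S$, and let $A$ be as above. Morphisms $\sG\to\B^4A(1)$ are equivalent to quadruples $(Q,F,h,\varphi)$ as in Theorem \ref{thmx-A}, together with a trivialization of a section $\omega(Q,F,h)$ of $\B^5A(1)$ over $S$.
\end{thmx}

The section $\omega$ is constructed from $\sP$ by tensor algebra in \S\ref{void-omega}. If $\tilde G$ is an extension of a finite \'etale group scheme $\Pi$ by a reductive group scheme, then $\B\tilde G\to\B\Pi$ is a reductive gerbe. Theorem \ref{thmx-B} thus classifies the covers of $\tilde G$, see Corollary \ref{cor-disconnected}.

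\subsection{Method and earlier work}

\begin{void}
The proof has three steps. In \S\ref{sec-descent}, we show that a $4$-cocycle on $\B G$ is the same as a $4$-cocycle on $[\sB/G]$ together with trivializations of its images under the Demazure operators $\partial_\alpha$. In \S\ref{sec-tori}, we describe the $4$-cocycles on a gerbe banded by a torus by triples $(Q,F,h)$. The stack $[\sB/G]$ has the cohomology of such a gerbe. In \S\ref{sec-reductive}, we compute that $\partial_\alpha$ sends $(Q,F,h)$ to the difference of $\sL_\alpha^{Q(\alpha)}$ and $F(\alpha)$.

The argument uses neither the classification theorems of \cite{Zhao} nor the calculation of $H^4(\B G)$ by Gaitsgory and Lysenko \cite{GL} on which they rest. The linear algebra of \S\ref{sect-theta} is taken from \cite[\S4.1--4.2]{Zhao}, which follows \cite[\S3]{BD}.
\end{void}

\begin{void}
The closest antecedent of the twist by $\sP$ is the calculation in \cite[\S5.2]{Zhao} that $b$ measures the dependence on the Borel subgroup. Shi and Zhao \cite{SZ} prove a related formula for the translation of a cover by torsors under the center. Both assume that $A$ has invertible order. For split groups, datum (4) is analogous to \cite[\S11]{BD}.

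Over a field of any characteristic, weight two motivic cohomology of $\B G$ in degrees $\le4$ has been studied by Merkurjev \cite{Mer} for semisimple groups, by Blinstein--Merkurjev \cite{BlM} for tori, and by Laackman--Merkurjev \cite{LM} for split reductive groups. Weissman \cite{Wei} has extended the theorem of Brylinski and Deligne to certain discrete valuation rings.

The operators $\partial_\alpha$ are those of Demazure \cite{Dem}. Holm and Sjamaar \cite{HS} have used them to compare equivariant cohomology groups for a compact group and for its maximal torus. Our substitutes for homotopy invariance in \S\ref{sec-coefficients} adapt arguments of Annala--Iwasa \cite{AI}, Annala--Hoyois--Iwasa \cite{AHI}, and Tang \cite{Tang}.
\end{void}

\section{Coefficients}\label{sec-coefficients}

In this section, we fix the meaning of $A(n)$ and prove three facts about cohomology with these coefficients. They are standard if $A$ has invertible order. In general, homotopy invariance fails, and we argue from the projective bundle and blowup formulas.

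\subsection{Complexes}

\begin{void}
Let $S$ be an algebraic stack. A \emph{complex on $S$} is an \'etale sheaf on the category of schemes over $S$, with values in the derived $\infty$-category of $\Z$. A sheaf of abelian groups is viewed as a complex via its derived sections. Tensor products are derived, and ``locally on $S$'' means \'etale locally on schemes over $S$.

For a complex $K$ and a stack $Y\to S$, let $\Gamma(Y,K)$ be the limit of $K(U)$ over schemes $U\to Y$, and let $H^i(Y,K)$ be its cohomology. Let $\uG(Y,K)$ be the complex $U\mapsto\Gamma(Y\times_SU,K)$ on $S$. For a morphism $Y'\to Y$, put:
$$
\uG(Y'/Y,K):=\Cofib(\uG(Y,K)\to\uG(Y',K)).
$$
If $Y\to S$ has a section $e$, then $\uG(Y/S,K)$ is identified with the fiber $\uG_e(Y,K)$ of $e^*$.
\end{void}

\begin{void}\label{void-truncation}
A complex lies in degrees $\ge n$ if and only if all its values $K(U)$ do. This condition is local and is preserved by $\uG(Y,-)$. A morphism whose cofiber lies in degrees $\ge1$ becomes an equivalence after the truncation $\tau^{\le0}$.

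A \emph{section} of $K$ is a section of its underlying sheaf of spaces, which depends only on $\tau^{\le0}K$. We write $\B^nK$ for the sheaf of spaces underlying $K[n]$. The sheaf $\uG_e(\B G,\B^4A(1))$, with its $\Z$-linear structure, is thus the complex $\tau^{\le0}\uG(\B G/S,A(1)[4])$.
\end{void}

\subsection{Tate twists}

\begin{void}\label{void-syntomic}
For each prime $p$, Bhatt and Lurie construct a $\Z$-graded $\mathbb E_\infty$-algebra $\Z_p(*)$ of complexes on $\Spec(\Z)$ \cite[\S8.4]{BL}. Its components $\Z_p(0)$ and $\Z_p(1)$ are the derived $p$-completions of $\Z$ and $\Gm[-1]$. For $n<0$, we have $\Z_p(n)=\lim_kj_!\mu_{p^k}^{\otimes n}$, where $j$ is the inclusion of the locus where $p$ is invertible. Over $\Z[\frac1p]$, the graded algebra $\Z_p(*)$ is $\lim_k\mu_{p^k}^{\otimes *}$, compatibly with Kummer theory.

Put $\Zh(*):=\prod_p\Z_p(*)$ and let $c_1:\Gm[1]\to\Zh(1)[2]$ be the natural map. By \cite[Theorems 9.1.1 and 9.4.1]{BL}, the following hold for $K(*)=\Zh(*)$ and all $n\in\Z$:
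\begin{enumerate}
\item[(P)] for a vector bundle $\mathscr V$ of rank $r$ on a scheme $U$, the powers of $\xi:=c_1(\sO(1))$ induce an equivalence:
$$
\bigoplus_{0\le k<r}\Gamma(U,K(n-k))[-2k]\cong\Gamma(\mathbb P(\mathscr V),K(n));
$$
\item[(Bl)] the functor $\Gamma(-,K(n))$ takes the blowup square of a regular closed immersion of schemes to a Cartesian square.
\end{enumerate}
Here $\mathbb P(\mathscr V)$ parametrizes rank one quotients. Both properties pass to stacks by descent.
\end{void}

\begin{defn}
A \emph{coefficient system} on $S$ is a graded $\Zh(*)$-module $A(*)$ of complexes on $S$ which satisfies (P) and (Bl), such that $A(n)$ lies in degree $0$ for $n<0$ and $A:=A(0)$ lies in degrees $[0,1]$.
\end{defn}

\begin{eg}\label{eg-coefficients}
Let $M$ be a locally constant \'etale sheaf of finite abelian groups on $S$ and let $r\in\{0,1\}$. Then $A(n):=M\otimes\Zh(n+r)$ is a coefficient system. Indeed, the conditions are local, and locally $M$ is a finite sum of cones of maps $\Z\to\Z$.

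For $r=0$, we have $A=M$ and $A(1)=M\otimes\Gm[-1]$. For $r=1$, we have $A(-1)=M$, and $A=M\otimes\Gm[-1]$ computes the fppf cohomology of the group scheme $\mathrm{Tor}_1(M,\Gm)$. Every finite group scheme of multiplicative type has this form. These are the two cases of the introduction.
\end{eg}

\emph{From now on, $A(*)$ is an arbitrary coefficient system on $S$.} Theorems \ref{thmx-A} and \ref{thmx-B} will be proved in this generality.

\subsection{Classifying stacks}

\begin{void}
In the next two lemmas, $K(*)$ is either $A(*)$ or $\Zh(*)$, and $Y$ is a stack over $S$, respectively over $\Z$. We write $t$ for $c_1$ of the universal line bundle on $\B\Gm$. The first lemma is a case of \cite[Theorem 9.3.1]{BL} when the base is quasisyntomic; compare also \cite{AI}.
\end{void}

\begin{lem}\label{lem-BGm}
The powers of $t$ induce isomorphisms:
$$
\bigoplus_{k\ge0}H^{i-2k}(Y,K(n-k))\cong H^i(Y\times\B\Gm,K(n)).
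$$
\end{lem}
\begin{proof}
Injectivity follows from (P) by restricting to $Y\times\mathbb P^m$ for large $m$.

For surjectivity, put $Y':=Y\times\B\Gm$, with universal line bundle $\sL$. Take $m\ge\max(n,1)$ with $2m>i$. Let $g:\mathbb P(\sL\oplus\sO^m)\to Y'$ be the $Y$-morphism classifying $\sO(1)$. Given $x\in H^i(Y',K(n))$, use (P) to write:
$$
g^*x=\sum_{k=0}^m\xi^ky_k,\qquad y_k\in H^{i-2k}(Y',K(n-k)).
$$
We have $y_m=0$, because $K(n-m)$ lies in degrees $\ge0$. On $\mathbb P(\sO^m)=Y'\times\mathbb P^{m-1}$, the map $g$ factors through $Y\times\mathbb P^{m-1}$. By the uniqueness in (P), the classes $y_k$ for $k<m$ therefore come from $Y$. On $\mathbb P(\sL)=Y'$, the map $g$ is the identity, so $x=\sum t^ky_k$.
\end{proof}

\begin{void}
Let $T$ be a split torus over $S$, with an ordered basis $(x_i)$ of its character lattice $\cX$. We apply Lemma \ref{lem-BGm} repeatedly. The classes $1$, $c_1(x_i)$, and $c_1(x_i)\cup c_1(x_j)$ for $i\le j$ then define morphisms whose cofibers lie in degrees $\ge2$:
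\begin{align}
\label{eq-BT-two}
A[2]\oplus(\cX\otimes A(-1))&\to\uG(\B T,A[2]),\\
\label{eq-BT-four}
(\cX\otimes A[2])\oplus(\Sym^2\cX\otimes A(-1))&\to\uG(\B T/S,A(1)[4]).
\end{align}
\end{void}

\begin{lem}\label{lem-homotopy}
The following morphisms induce equivalences on $\Gamma(-,K(n))$:
\begin{enumerate}
\item the zero section $Y\times\B\Gm\to Y\times[\mathbb A^1/\Gm]$;
\item $Y\times\B T\to Y\times\B B$ and its retraction, for $T\subset B$ a split maximal torus and a Borel subgroup of a split reductive group over $\Z$.
\end{enumerate}
\end{lem}
\begin{proof}
We use homotopies parametrized by $\mathbb P^1$, as in \cite[\S4]{AHI}. For any stack $Y'$, the sections $0$ and $\infty$ of $Y'\times\mathbb P^1$ induce the same map on cohomology groups, by (P). In both cases, the morphism $\iota:Y''\to Y'$ in question has a retraction $r$. It suffices to find a $Y$-morphism $Y'\times\mathbb P^1\to Y'$ which is $\iota r$ at $0$ and the identity at $\infty$.

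In (1), send a line bundle with a section $(\sL,s)$ to $(\sL\boxtimes\sO(1),s\otimes z)$, where $z$ is a section of $\sO(1)$ with divisor $0$.

In (2), choose a regular dominant cocharacter $\lambda$. The endomorphisms $g\mapsto\lambda(z)g\lambda(z)^{-1}$ of $B$ extend from $z\in\Gm$ to $z\in\mathbb A^1$, and give the projection onto $T$ at $z=0$. They define a morphism $\B B\times\mathbb A^1\to\B B$. Over $\Gm$ it is isomorphic to the projection, since the endomorphisms are inner there. Glue it to the projection over $\mathbb P^1\setminus0$.
\end{proof}

\subsection{Birational morphisms}

\begin{prop}\label{prop-birational}
Let $f:Z\to X$ be a morphism of connected smooth projective $\Z$-schemes such that $f_{\mathbb C}$ is birational. For every scheme $U$ over $S$, the map:
$$
f^*:H^i(X\times U,A(n))\to H^i(Z\times U,A(n))
$$
is injective.
\end{prop}
\begin{proof}
Factor $f$ through a closed immersion $\iota:Z\to W:=X\times\mathbb P^m$, of codimension $m\ge1$. We construct a Gysin map for $\iota$ by the method of Tang \cite{Tang}.

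Let $D$ be the blowup of $W\times\mathbb A^1$ along $Z\times0$, with exceptional divisor $E$. Let $W'\subset D$ be the strict transform of $W\times0$. It is the blowup of $W$ along $Z$, with exceptional divisor $E':=E\cap W'$. The map $E\to Z$ is a $\mathbb P^m$-bundle and $E'$ is a hyperplane subbundle.

Let $\Gm$ act on all these schemes by scaling $\mathbb A^1$. For an invariant pair $V'\subset V$, write $h(V,V')$ for the fiber of the restriction map from $\Gamma([V/\Gm]\times U,A(n))$ to $\Gamma([V'/\Gm]\times U,A(n))$. Consider the square:
$$
\begin{tikzcd}
h(W\times\mathbb A^1,Z\times0)\ar[r]\ar[d]&h(W,Z)\ar[d]\\
h(D,E)\ar[r]&h(W',E')
\end{tikzcd}
$$
The vertical arrows are equivalences by (Bl), and so is the top arrow by Lemma \ref{lem-homotopy}(1). Hence so is the bottom arrow. Its fiber is also the fiber of the restriction map:
\begin{equation}\label{eq-deformation}
h(D,W')\to h(E,E'),
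\end{equation}
which is therefore an equivalence. The same holds for $\Zh(n)$ and $U=\Spec(\Z)$ or $\Spec(\mathbb C)$.

By (P), the cohomology of $h(E,E')$ is the kernel of the restriction from $E$ to $E'$. Moreover, there is a unique monic polynomial $\theta$ of degree $m$ in $\xi$, with coefficients in the $\Zh(*)$-cohomology of $Z\times\B\Gm$, which vanishes on $[E'/\Gm]$. Given a class $z$ on $Z\times U$, extend $\theta z$ along \eqref{eq-deformation} and restrict it to $W\times\{1\}\times U$. Call the result $\iota_*z$. The same construction gives $\iota_*1\in H^{2m}(W,\Zh(m))$. If $\tilde\theta$ is the extension of $\theta$ and $w$ is a class on $W\times U$, then $\tilde\theta w$ extends $\theta\,\iota^*w$. Thus $\iota_*\iota^*w=(\iota_*1)w$.

Let $f_*z$ be the coefficient of $\xi^m$ in the expansion of $\iota_*z$ given by (P) for $W\to X$. We obtain:
$$
f_*f^*x=(f_*1)x,\qquad f_*1\in H^0(X,\Zh(0))=\Zh.
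$$
The constant $f_*1$ can be computed over $\mathbb C$, in ordinary \'etale cohomology. The strict transform of $Z\times\mathbb A^1$ in $D$ misses $W'$ and meets $E$ transversally in a section of $E\to Z$. Its equivariant cycle class therefore restricts to $\theta$, and so it equals $\tilde\theta$. It follows that $\iota_*1$ is the cycle class of $Z_{\mathbb C}$ and that $f_*1=\deg(f_{\mathbb C})=1$.
\end{proof}

\section{Descent from the flag bundle}\label{sec-descent}

The goal of this section is Theorem \ref{thm-descent}. It says that descent data for a $4$-cocycle along a flag bundle amount to one trivialization for each simple coroot, with no further compatibility.

\subsection{Conic bundles}

\begin{void}\label{void-integration}
Let $g:Y'\to Y$ be a \emph{conic bundle}, i.e.~a morphism \'etale locally isomorphic to $\mathbb P^1_Y\to Y$. Its relative Picard sheaf is $\Z$. Applying $c_1$ to the section $1$ gives a canonical section $\eta$ of $\uG(Y'/Y,\Zh(1)[2])$. By (P), multiplication by $\eta$ is an equivalence locally on $Y$, hence globally. We denote its inverse by:
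$$
\int_g:\uG(Y'/Y,A(n))\cong\uG(Y,A(n-1))[-2],
$$
and similarly for $\Zh(n)$. By construction, $\int_g$ commutes with base change. It satisfies $\int_g(u\cdot g^*y)\cong(\int_gu)\cdot y$, naturally in $y$, for $u$ with coefficients in $\Zh(*)$. Finally, $\int_gc_1(\sL)$ is the degree of $\sL$ on the fibers.
\end{void}

\begin{lem}\label{lem-pointed-conic}
Let $g:Y'\to Y$ be a conic bundle with a section $D$, whose conormal bundle is $\sL$. Put $\sN:=\sO(-D)\otimes g^*\sL^{-1}$. Then $\int_gc_1(\sN)=-1$, and there is an isomorphism of sections of $\Zh(1)[2]$, compatible with base change:
$$
\int_gc_1(\sN)^2\cong c_1(\sL).
$$
\end{lem}
\begin{proof}
The first assertion is clear. For the second, it suffices to treat the universal case, where $Y$ is the classifying stack of a Borel subgroup of $\mathrm{PGL}_2$ over $\Z$. By Lemma \ref{lem-homotopy}(2), we may restrict to $\B\Gm$. There we have a second section $D'$ disjoint from $D$, and $\sN\cong\sO(-D')$, since both sides have degree $-1$ and are trivialized along $D$.

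The Chern classes of $\sO(-D')$ and $\sO(-D)$ are supported on the disjoint closed substacks $D'$ and $D$. Their product $c_1(\sN)\cdot(c_1(\sN)+g^*c_1(\sL))$ is thus trivialized. Now apply $\int_g$.
\end{proof}

\subsection{Demazure operators}

\begin{void}\label{void-flag}
Let $\sG\to S$ be a reductive gerbe. Each object $x$ of $\sG$ has a reductive automorphism group $G_x$. Inner automorphisms act trivially on based root data, so those of the groups $G_x$ descend to $S$. In particular, we have a torus $T$ over $S$ with cocharacters $\Lambda$, and a finite \'etale cover $\Delta\to S$ of simple coroots.

A construction involving $\alpha\in\Delta$ is understood to take place after base change to $\Delta$, with $\alpha$ the tautological section. We write $\prod_\alpha$ for the direct image along $\Delta\to S$.

Let $\sY$ be the stack of pairs $(x,B)$, where $B\subset G_x$ is a Borel subgroup. If $\sG=\B G$, then $\sY=[\sB/G]$. Let $\sY_\alpha$ be the stack of pairs $(x,P_\alpha)$, where $P_\alpha\subset G_x$ is a parabolic subgroup whose Levi quotient has $\alpha$ as its only simple coroot. The projection $\pi_\alpha:\sY\to\sY_\alpha$ is a conic bundle. The \emph{Demazure operator} is:
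$$
\partial_\alpha:=\pi_\alpha^*\int_{\pi_\alpha}:\uG(\sY/\sG,A(n))\to\uG(\sY,A(n-1))[-2].
$$
We use the same symbol for its compositions with the maps from $\uG(\sY,A(n))$ and $\uG(\sY/S,A(n))$, and for its base change along any $U\to\sG$.
\end{void}

\begin{lem}\label{lem-detection}
Let $\sB$ be the flag scheme of a split reductive group over $\Z$, with base point $o$, and let $U$ be a scheme over $S$. If $x\in H^i(\sB\times U,A(n))$ satisfies $o^*x=0$ and $\partial_\alpha x=0$ for all $\alpha\in\Delta$, then $x=0$.
\end{lem}
\begin{proof}
Choose a reduced word $\alpha_1,\dots,\alpha_d$ for the longest element of the Weyl group. Write $\sB\to\sB_\alpha$ for the conic bundle attached to $\alpha$. The Bott--Samelson schemes are $Z_0:=o$ and $Z_k:=Z_{k-1}\times_{\sB_{\alpha_k}}\sB$, with second projections $f_k:Z_k\to\sB$. The first projection $g:Z_k\to Z_{k-1}$ is a conic bundle, and it has a section $s$ with $f_ks=f_{k-1}$.

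We show by induction that $f_k^*x=0$, the case $k=0$ being a hypothesis. By base change, $\int_gf_k^*x=f_{k-1}^*\partial_{\alpha_k}x=0$. Hence $f_k^*x=g^*y$ for some $y$, and $y=s^*f_k^*x=f_{k-1}^*x=0$.

The morphism $f_d$ is birational over $\mathbb C$ \cite{Dem}, so $x=0$ by Proposition \ref{prop-birational}.
\end{proof}

\begin{thm}\label{thm-descent}
The cofibers of the following morphisms lie in degrees $\ge1$:
\begin{align*}
\uG(\sG,A(1)[4])&\to\Fib\Big(\uG(\sY,A(1)[4])\xrightarrow{(\partial_\alpha)}\prod_\alpha\uG(\sY,A[2])\Big),\\
\uG(\sG/S,A(1)[4])&\to\Fib\Big(\uG(\sY/S,A(1)[4])\xrightarrow{(\partial_\alpha)}\prod_\alpha\uG(\sY,A[2])\Big).
\end{align*}
\end{thm}
\begin{proof}
Both cofibers are the fiber of $(\partial_\alpha)$ on $\uG(\sY/\sG,A(1)[4])$. This fiber is $\uG(\sG,K)$, where $K$ is the complex on $\sG$ which assigns to $U\to\sG$ the analogous fiber for $\sY\times_\sG U\to U$. It suffices to show that $K$ lies in degrees $\ge1$.

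This is a local question on $\sG$. We may thus assume that $\sY\times_\sG U=\sB\times U$ as in Lemma \ref{lem-detection}. We have to show that the map:
$$
(\partial_\alpha):\{x\in H^i(\sB\times U,A(1))\mid o^*x=0\}\to\prod_\alpha H^{i-2}(\sB\times U,A)
$$
is injective for $i\le4$ and surjective for $i\le3$. Injectivity is Lemma \ref{lem-detection}.

Let $i\le3$ and let $(y_\alpha)$ belong to the target. The classes $\partial_\beta y_\alpha$ lie in $H^{i-4}(\sB\times U,A(-1))=0$. By Lemma \ref{lem-detection}, each $y_\alpha$ is therefore the pullback of $o^*y_\alpha$. The fundamental weights provide line bundles $\mathscr M_\alpha$ on $\sB$ of degree $\delta_{\alpha\beta}$ on the fibers of $\sB\to\sB_\beta$, trivial at $o$. Then $\sum_\alpha c_1(\mathscr M_\alpha)y_\alpha$ is a preimage of $(y_\alpha)$.
\end{proof}

\section{Tori}\label{sec-tori}

In this section, we describe the $4$-cocycles on a gerbe banded by a torus. We first recall the linear algebra in \S\ref{sect-theta} and explain the origin of the sign $(-1)^b$ in \S\ref{sect-cup}. The cocycles are then described by generators and relations in \S\ref{sect-quadratic}, and by triples $(Q,F,h)$ in \S\ref{sect-twisted}.

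\subsection{Linear algebra}\label{sect-theta}

\begin{void}\label{void-ant}
Let $X$ be a lattice, i.e.~a finite free $\Z$-module. Let $\Ant^2X$ be the quotient of $X^{\otimes2}$ by the elements $x\otimes y+y\otimes x$. There are two natural exact sequences:
\begin{gather*}
0\to\wedge^2X\xrightarrow{a}X^{\otimes2}\to\Sym^2X\to0,\\
0\to X/2\to\Ant^2X\to\wedge^2X\to0.
\end{gather*}
The injections are $a(x\wedge y)=x\otimes y-y\otimes x$ and $x\mapsto x\otimes x$. We write $\delta:\wedge^2X\to X/2[1]$ for the boundary map of the second sequence.

We shall recognize $\delta$ as follows. Let $\mathscr E$ be an extension of $\wedge^2X$ by $X/2$. \emph{A lift $X^{\otimes2}\to\mathscr E$ of the projection which sends each $x\otimes x$ to $x\in X/2$ induces an isomorphism of extensions $\Ant^2X\cong\mathscr E$.} Indeed, the lift kills $x\otimes y+y\otimes x$ by polarization, and the five lemma applies.
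\end{void}

\begin{void}
Let $\Lambda$ be a locally constant sheaf of lattices on $S$, with dual $\cX$. Let $\Pol$ be the sheaf of functions $f:\Lambda\to\Z$ for which $df(\lambda,\lambda'):=f(\lambda)+f(\lambda')-f(\lambda+\lambda')$ is bilinear. In local coordinates, it has the basis $x_i$, $\binom{x_i}2$, $x_ix_j$ ($i<j$). The complex:
$$
\check H:=[\Pol\xrightarrow{d}\cX^{\otimes2}]
$$
in degrees $[0,1]$ thus has cohomology sheaves $\cX$ and $\wedge^2\cX$.

The complex $H^{(2)}(\Lambda)$ is the dual of $\check H$. Evaluation of functions at $\lambda\in\Lambda$ is a map $\check H\to\Z$, i.e.~a section of $H^{(2)}(\Lambda)$. We write $F(\lambda)$ for its image under a morphism $F$.
\end{void}

\begin{void}\label{void-theta}
Let $K$ be a complex equipped with a morphism $A[2]\to K$. The unit $-1$ defines:
$$
\epsilon:\Z/2[1]\otimes A(-1)\to\Gm[1]\otimes A(-1)\xrightarrow{c_1}A[2]\to K.
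$$
Define $\vartheta(\Lambda,K)$ by the Cartesian square:
$$
\begin{tikzcd}
\vartheta(\Lambda,K)\ar[r]\ar[d]&\Sym^2\cX\otimes A(-1)\ar[d,"Q\mapsto(-1)^b"]\\
\check H\otimes K\ar[r]&\wedge^2\cX\otimes K[-1]
\end{tikzcd}
$$
The right arrow is induced by $\epsilon$ and by the map $\Sym^2\cX\to\wedge^2\cX/2$, $xy\mapsto x\wedge y$.

A section of $\vartheta(\Lambda,K)$ is thus a triple $(Q,F,h)$. Here $Q$ is an $A(-1)$-valued quadratic form on $\Lambda$, $F:H^{(2)}(\Lambda)\to K$ is linear, and $h$ identifies the restriction of $F$ to $\wedge^2\Lambda[1]$ with $(-1)^b$. There is a triangle:
$$
\cX\otimes K\to\vartheta(\Lambda,K)\to\Sym^2\cX\otimes A(-1).
$$

The degree $0$ term of $\check H[1]$ gives a map $\cX^{\otimes2}\to\check H/2[1]$. This map and the projection $\cX^{\otimes2}\to\Sym^2\cX$ have the same composition to $\wedge^2\cX/2$. Tensoring with $A(-1)$ and applying $\epsilon$, we obtain:
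$$
s:\cX^{\otimes2}\otimes A(-1)\to\vartheta(\Lambda,K).
$$
On the image of $s$, the sections $F(\lambda)$ are canonically trivial, because evaluation at $\lambda$ only involves the term $\Pol$.
\end{void}

\begin{lem}[cf.~{\cite[\S4.2]{Zhao}}]\label{lem-pushout}
There is a pushout square, functorial in $\Lambda$ and $K$:
$$
\begin{tikzcd}
\wedge^2\cX\otimes A(-1)\ar[r,"a"]\ar[d,"\epsilon\delta"']&\cX^{\otimes2}\otimes A(-1)\ar[d,"s"]\\
\cX\otimes K\ar[r]&\vartheta(\Lambda,K)
\end{tikzcd}
$$
For $\Lambda=\Z$, it gives $\vartheta(\Z,K)\cong K\oplus A(-1)$, with projections $F(1)$ and $Q(1)$.
\end{lem}
\begin{proof}
Since $s$ is a morphism over $\Sym^2\cX\otimes A(-1)$, it forms a pushout square with the induced map on fibers. That map is obtained, by tensoring with $A(-1)$ and applying $\epsilon$, from:
$$
\wedge^2\cX\to\Fib(\check H/2[1]\to\wedge^2\cX/2)\cong\cX/2[1].
$$
The corresponding extension consists of the pairs $(w,f)\in\wedge^2\cX\times\Pol/2$ with $df=a(w)$ modulo $2$. It receives the lift $x\otimes y\mapsto(x\wedge y,xy)$. This lift sends $x\otimes x$ to $(0,x)$, because $x^2-x=2\binom x2$. By \S\ref{void-ant}, the displayed map is $\delta$. The last assertion follows from the triviality of $F(1)$ on the image of $s$.
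\end{proof}

\subsection{The cup product}\label{sect-cup}

\begin{void}\label{void-derived-wedge}
For a connective complex $V$ of abelian groups, let $\wedge^2V:=\colim_{X\to V}\wedge^2X$ be its derived exterior square, where $X$ runs through lattices. The maps $a$ and $\delta$ extend to $\wedge^2V\to V\otimes V$ and $\wedge^2V\to V\otimes\Z/2[1]$. We have:
\begin{equation}\label{eq-wedge-sum}
\wedge^2(V\oplus V')\cong\wedge^2V\oplus(V\otimes V')\oplus\wedge^2V'.
\end{equation}
On the middle summand, $\delta$ vanishes and the $V\otimes V'$-component of $a$ is the identity. These facts hold naturally for lattices and extend by sifted colimits.

For a stack $Y$, put $\Pic(Y):=\tau^{\le0}\Gamma(Y,\Gm[1])$. The unit $-1$ defines $\nu:\Z/2[1]\to\Pic(Y)$. Set:
$$
\kappa:=a-(\id\otimes\nu)\delta:\wedge^2\Pic(Y)\to\Pic(Y)\otimes\Pic(Y).
$$
\end{void}

\begin{prop}\label{prop-cup}
The following composition has a canonical null-homotopy, natural in $Y$:
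$$
\wedge^2\Pic(Y)\xrightarrow{\kappa}\Pic(Y)\otimes\Pic(Y)\xrightarrow{c_1\cup c_1}\Gamma(Y,\Zh(2)[4]).
$$
\end{prop}
\begin{proof}
For a lattice $X$, let $T_X$ be the split torus over $\Z$ with characters $X$. Maps $X\to\Pic(Y)$ are equivalent to maps $Y\to\B T_X$. Hence $Y\mapsto\wedge^2\Pic(Y)$ is the left Kan extension of $X\mapsto\wedge^2X$ along the functor $X\mapsto\B T_X$ from lattices to the opposite of the category of stacks. It therefore suffices to construct a null-homotopy of:
$$
\wedge^2X\to\Gamma(\B T_X,\Zh(2)[4]),
$$
naturally in $X$. The target is the sum of its rigidified part and a functor constant in $X$. The component in the constant functor is uniquely null, since $\wedge^2$ vanishes on the final object $0$. We may thus replace the target by $C(X):=\tau^{\le0}\Gamma_e(\B T_X,\Zh(2)[4])$.

The ring $\Z$ has units $\pm1$, and its Picard and Brauer groups vanish. Hence $H^i(\Spec(\Z),\Zh(1))$ is $0$, $\{\pm1\}$, $0$ for $i=0,1,2$. By Lemma \ref{lem-BGm}, there is a triangle:
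$$
X/2[1]\xrightarrow{u}C(X)\to\Sym^2X\otimes\Zh,
$$
where $u$ is the cup product composed with $\id\otimes\nu$. Let $m:X^{\otimes2}\to C(X)$ be the cup product. We need a natural homotopy $ma\simeq u\delta$.

The map $ma$ vanishes on $H^0$, so it factors canonically as $u\delta'$ with $\delta':\wedge^2X\to X/2[1]$. The extension defined by $\delta'$ is $\mathscr E:=\tau^{\le0}\Fib(ma)$. The commutativity constraint of the cup product is a natural null-homotopy of $ma$ composed with $X^{\otimes2}\to\wedge^2X$. It therefore gives a natural lift $X^{\otimes2}\to\mathscr E$. This lift sends $x\otimes x$ to the element of $H^{-1}C(X)=X/2$ given by the commutativity constraint of $c_1(x)\cup c_1(x)$. By \S\ref{void-ant}, it remains to show that this element is $x$.

By naturality, we may take $X=\Z$ and $x=1$. We then only need to show that the element is nonzero. Its image in $H^3(\B\mathbb G_{m,\mathbb R},\mathbb F_2)$ is the cup-one square $t\cup_1t=\mathrm{Sq}^1(t)$, i.e.~the Bockstein of $t$ for the extension $\Z/4$ of $\mathbb F_2$ by itself. The extensions $\Z/4$ and $\mu_4$ differ by the nonzero class $(-1)\in H^1(\mathbb R,\mathbb F_2)$, and $t$ lifts to a class with coefficients in $\mu_4$. Thus $\mathrm{Sq}^1(t)=(-1)\cup t$, which is nonzero by Lemma \ref{lem-BGm}.
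\end{proof}

\begin{rem}
Proposition \ref{prop-cup} takes the place of the isomorphism $\{a,a\}\cong\{a,-1\}$ constructed in \cite[\S3]{Zhao}. Its proof is short because $\Zh(2)$ is defined over $\Z$, where there are few units.
\end{rem}

\subsection{Quadratic expressions in line bundles}\label{sect-quadratic}

\begin{void}\label{void-P}
Let $\sT\to S$ be a gerbe banded by a torus $T$ with cocharacters $\Lambda$. Put:
$$
\sP:=\tau^{\le0}\uG(\sT,\Gm[1]),\qquad\sP_A:=\tau^{\le0}\uG(\sT,A[2]).
$$
The band acts on a line bundle over $\sT$ by a character, called its \emph{weight}. This gives a triangle $\Gm[1]\to\sP\to\cX$. The map $\sP\otimes A(-1)\to\sP_A$ defined by $c_1$ exhibits $\sP_A$ as the pushout of $\sP\otimes A(-1)$ along $\Gm[1]\otimes A(-1)\to A[2]$. Indeed, this assertion is local and follows from \eqref{eq-BT-two}. We obtain a triangle:
$$
A[2]\to\sP_A\xrightarrow{\wt}\cX\otimes A(-1).
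$$
\end{void}

\begin{void}
Let $\wedge^2\sP$ be the sheafification of $U\mapsto\wedge^2\Pic(\sT\times_SU)$. Define:
$$
\Theta(\sT):=\Cofib\big(\wedge^2\sP\otimes A(-1)\xrightarrow{\kappa}\sP\otimes\sP\otimes A(-1)\to\sP\otimes\sP_A\big),
$$
the cofiber being that of the composition. This complex depends only on the map $\Gm[1]\to\sP$. It is functorial for arbitrary $S$-morphisms of such gerbes, including $\sT\to S$. We write $\Theta(\sT'/\sT)$ for the cofiber of $\Theta(\sT)\to\Theta(\sT')$.

By Proposition \ref{prop-cup}, the cup product on $\sP\otimes\sP_A$ factors through a morphism, natural in $\sT$:
\begin{equation}\label{eq-realization}
\Theta(\sT)\to\uG(\sT,A(1)[4]).
\end{equation}
\end{void}

\begin{lem}\label{lem-product}
Let $T'\to S$ be a torus with cocharacters $\Lambda'$. There is an equivalence, natural in $\sT$ and $T'$:
$$
\vartheta(\Lambda',\sP_A)\cong\Theta(\sT\times_S\B T'/\sT).
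$$
\end{lem}
\begin{proof}
The complexes attached to $\sT\times_S\B T'$ are $\sP\oplus\cX'$ and $\sP_A':=\sP_A\oplus(\cX'\otimes A(-1))$. By \eqref{eq-wedge-sum}, the right-hand side is the cofiber of a map:
$$
\big((\sP\otimes\cX')\oplus\wedge^2\cX'\big)\otimes A(-1)\to(\sP\otimes\cX'\otimes A(-1))\oplus(\cX'\otimes\sP'_A).
$$
This map carries the second summand into the second summand. Its component between the first summands is the identity, by \S\ref{void-derived-wedge}. Its cofiber is therefore that of:
$$
(-\epsilon\delta,a):\wedge^2\cX'\otimes A(-1)\to(\cX'\otimes\sP_A)\oplus(\cX'^{\otimes2}\otimes A(-1)).
$$
This is $\vartheta(\Lambda',\sP_A)$ by Lemma \ref{lem-pushout}.
\end{proof}

\begin{prop}\label{prop-torus-gerbe}
The cofiber of the map $\Theta(\sT/S)\to\uG(\sT/S,A(1)[4])$ induced by \eqref{eq-realization} lies in degrees $\ge2$.
\end{prop}
\begin{proof}
The assertion is local, so we may assume that $\sT=\B T$ and that $\cX$ has an ordered basis. Lemma \ref{lem-product}, applied to the gerbe $S$, gives $\Theta(\sT/S)\cong\vartheta(\Lambda,A[2])$. The ordered monomials split the surjection $\cX^{\otimes2}\to\Sym^2\cX$. By Lemma \ref{lem-pushout}, they identify our map with \eqref{eq-BT-four}.
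\end{proof}

\subsection{Twisted $\vartheta$-data}\label{sect-twisted}

\begin{void}
For a section $(Q,F,h)$ of $\vartheta(\Lambda,\sP_A)$, the composition of $F$ with $\wt$ factors through $\Lambda$. We view it as a section $\wt(F)$ of $\cX^{\otimes2}\otimes A(-1)$. Define:
$$
\vartheta(\sT):=\Fib\big(\vartheta(\Lambda,\sP_A)\xrightarrow{\wt(F)-b}\cX^{\otimes2}\otimes A(-1)\big).
$$
Its sections are the triples $(Q,F,h)$ of Theorem \ref{thmx-A}.

The stack $\B T$ acts on $\sT$ by twisting. Pullback along $\act:\sT\times_S\B T\to\sT$ defines:
\begin{equation}\label{eq-rho}
\rho:\Theta(\sT/S)\to\Theta(\sT\times_S\B T/\sT)\cong\vartheta(\Lambda,\sP_A),
\end{equation}
where the middle term is formed with respect to the projection onto $\sT$.
\end{void}

\begin{prop}\label{prop-twisted}
The morphism $\rho$ induces an equivalence $\Theta(\sT/S)\cong\vartheta(\sT)$.
\end{prop}
\begin{proof}
The complex $\Theta(\sT/S)$ is connective and $\cX^{\otimes2}\otimes A(-1)$ lies in degree $0$. A factorization of $\rho$ through $\vartheta(\sT)$ is therefore unique if it exists, and the whole assertion is local.

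Assume that $\sT=\B T$. The base point splits $\sP_A$, and hence gives:
$$
\vartheta(\Lambda,\sP_A)\cong\vartheta(\Lambda,A[2])\oplus(\cX^{\otimes2}\otimes A(-1)),
$$
with second projection $\wt(F)$. The restriction of $\act$ to the base point of $\sT$ is the identity of $\B T$. So the first component of $\rho$ is the equivalence of Lemma \ref{lem-product} for the gerbe $S$.

It remains to show that the second component is $Q\mapsto b$. It factors through the zeroth cohomology sheaf of $\vartheta(\Lambda,A[2])$, which is $\Sym^2\cX\otimes A(-1)$. We may thus test it on the image of $x\otimes y\otimes a$, for $x,y\in\cX$ and $a\in A(-1)$. Denote by $x'$, $y'$ the line bundles defined by $x$, $y$ on the second factor of $\sT\times_S\B T$. The pullback of our section is $(x+x')\otimes(y+y')\otimes a$. In $\Theta(\sT\times_S\B T/\sT)$, the term $x\otimes y$ is zero and $x\otimes y'$ is identified with $y'\otimes x$. We are left with:
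$$
(x'\otimes y'+x'\otimes y+y'\otimes x)\otimes a.
$$
Its second component is $(x\otimes y+y\otimes x)\otimes a$, which is the symmetric form of $xy\otimes a$.
\end{proof}

\begin{void}
Let $\lambda$ be a cocharacter of $T$ and let $\act_\lambda:\sT\times\B\Gm\to\sT$ be the induced action. We apply the naturality of Lemma \ref{lem-product} to $\lambda:\Gm\to T$, and use the last assertion of Lemma \ref{lem-pushout}. It follows that the composition:
$$
\vartheta(\sT)\cong\Theta(\sT/S)\to\uG(\sT/S,A(1)[4])\xrightarrow{\act_\lambda^*}\uG(\sT\times\B\Gm/\sT,A(1)[4])
$$
is canonically identified, as a morphism of complexes, with:
\begin{equation}\label{eq-taylor}
(Q,F,h)\mapsto t\cdot F(\lambda)+t^2\cdot Q(\lambda).
\end{equation}
\end{void}

\begin{void}\label{void-omega}
Finally, we restore the constant terms. Let $\Theta^+(\sT)$ be the pushout of $\Theta(S)\to\Theta(\sT)$ along the map $\Theta(S)\to A(1)[4]$ of \eqref{eq-realization}. The latter map does not depend on $\sT$. By Proposition \ref{prop-twisted}, we have a triangle, which defines $\omega$:
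\begin{equation}\label{eq-omega}
A(1)[4]\to\Theta^+(\sT)\to\vartheta(\sT)\xrightarrow{\omega}A(1)[5].
\end{equation}
The morphism $\Theta^+(\sT)\to\uG(\sT,A(1)[4])$ induced by \eqref{eq-realization} has the same cofiber as the morphism of Proposition \ref{prop-torus-gerbe}. In particular, this cofiber lies in degrees $\ge2$.
\end{void}

\section{Reductive group schemes}\label{sec-reductive}

In this section, we compute the Demazure operators on twisted $\vartheta$-data and deduce Theorems \ref{thmx-A} and \ref{thmx-B}. We then discuss which quadratic forms are realized by covers, and we treat disconnected groups.

\subsection{The Cartan gerbe}

\begin{void}
Let $\sG\to S$ be a reductive gerbe, with the notation of \S\ref{void-flag}. Borel subgroups are \'etale locally conjugate and are their own normalizers \cite[Expos\'e XXII, 5.8.3]{SGA3}. Hence $\sY\to S$ is a gerbe, in which $(x,B)$ has automorphism group $B$. Dividing the sheaves of isomorphisms by the unipotent radicals and stackifying, we obtain a morphism:
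$$
q:\sY\to\sT
$$
to a gerbe banded by $T$. We call $\sT$ the \emph{Cartan gerbe} of $\sG$.

Locally on $S$, the morphism $q$ is the projection $\B B\to\B T$ for a split group. By Lemma \ref{lem-homotopy}(2), it induces equivalences:
\begin{equation}\label{eq-cartan}
q^*:\uG(\sT,A(n))\cong\uG(\sY,A(n)).
\end{equation}
It also identifies line bundles on $\sT$ and on $\sY$, as characters of $B$ factor through $T$. For $\sG=\B G$, the complexes $\sP$ and $\sP_A$ of \S\ref{void-P} are therefore those of the introduction.

Let $\sL_\alpha$ be the section of $\sP$ given by the relative cotangent bundle of $\pi_\alpha$. Its fiber at $(x,B)$ is dual to $\mathrm{Lie}(P_\alpha)/\mathrm{Lie}(B)$, so its weight is $\check\alpha$. We write $\sP_A$ additively and define:
\begin{equation}\label{eq-d}
d_\alpha:\vartheta(\sT)\to\sP_A,\qquad(Q,F,h)\mapsto\sL_\alpha^{Q(\alpha)}-F(\alpha).
\end{equation}
\end{void}

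\begin{prop}\label{prop-demazure}
The following square commutes canonically:
$$
\begin{tikzcd}
\vartheta(\sT)\ar[r,"d_\alpha"]\ar[d]&\sP_A\ar[d]\\
\uG(\sY/S,A(1)[4])\ar[r,"\partial_\alpha"]&\uG(\sY,A[2])
\end{tikzcd}
$$
\end{prop}
\begin{proof}
Put $\sZ:=\sY\times_{\sY_\alpha}\sY$, with projections $p_1$, $p_2$. By base change, $\partial_\alpha$ is the composition:
$$
\uG(\sY/S,A(1)[4])\xrightarrow{p_2^*}\uG(\sZ/\sY,A(1)[4])\xrightarrow{\int_{p_1}}\uG(\sY,A[2]),
$$
where $\sZ$ is viewed over $\sY$ via $p_1$. The diagonal is a section of the conic bundle $p_1$, with conormal bundle $\sL_\alpha$. Let $\sN$ be the line bundle of Lemma \ref{lem-pointed-conic}. It has degree $-1$ on the fibers and is trivialized along the diagonal.

The isomorphisms from $qp_1$ to $qp_2$ form a $T$-torsor $\mathscr I$ on $\sZ$, also trivialized along the diagonal. On a geometric fiber $P_\alpha/B$ of $p_1$, it is induced from the $B$-torsor $P_\alpha\to P_\alpha/B$. The line bundle associated to a character $x$ thus has degree $-\langle x,\alpha\rangle$. On a conic bundle with a section, a $T$-torsor trivialized along the section is determined by these degrees, up to unique isomorphism. Hence $\mathscr I\cong\alpha(\sN)$, and we obtain a canonical isomorphism:
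$$
qp_2\cong\act_\alpha\circ(qp_1,\sN):\sZ\to\sT.
$$

By \eqref{eq-taylor}, the lower circuit of the square is therefore:
$$
(Q,F,h)\mapsto\int_{p_1}\big(c_1(\sN)\cdot F(\alpha)+c_1(\sN)^2\cdot Q(\alpha)\big).
$$
By the projection formula and Lemma \ref{lem-pointed-conic}, this is $-F(\alpha)+c_1(\sL_\alpha)\cdot Q(\alpha)$.
\end{proof}

\subsection{Classification}

\begin{thm}\label{thm-main}
Let $\sG$ be a reductive gerbe over an algebraic stack $S$, with Cartan gerbe $\sT$. For any coefficient system $A(*)$ on $S$, there are canonical equivalences:
\begin{align}
\label{eq-main-reduced}
\tau^{\le0}\uG(\sG/S,A(1)[4])&\cong\tau^{\le0}\Fib\Big(\vartheta(\sT)\xrightarrow{(d_\alpha)}\prod_\alpha\sP_A\Big),\\
\label{eq-main-full}
\tau^{\le0}\uG(\sG,A(1)[4])&\cong\tau^{\le0}\Fib\Big(\Theta^+(\sT)\to\vartheta(\sT)\xrightarrow{(d_\alpha)}\prod_\alpha\sP_A\Big).
\end{align}
Under \eqref{eq-main-reduced}, the boundary map to $A(1)[5]$ corresponds to $\omega$.
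\end{thm}
\begin{proof}
By Theorem \ref{thm-descent} and \S\ref{void-truncation}, the left-hand side of \eqref{eq-main-reduced} is the truncated fiber of $(\partial_\alpha)$ on $\uG(\sY/S,A(1)[4])$. The vertical arrows in Proposition \ref{prop-demazure} become equivalences after $\tau^{\le0}$, by \eqref{eq-cartan} and Propositions \ref{prop-torus-gerbe} and \ref{prop-twisted}. They thus induce an equivalence on truncated fibers, which is \eqref{eq-main-reduced}.

By \S\ref{void-omega} and \eqref{eq-cartan}, the triangle \eqref{eq-omega} maps to the triangle:
$$
A(1)[4]\to\uG(\sY,A(1)[4])\to\uG(\sY/S,A(1)[4]),
$$
by the identity on $A(1)[4]$, and the middle map is an equivalence after $\tau^{\le0}$. This gives the last assertion. It also gives \eqref{eq-main-full}, by the argument just used.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thmx-A} and \ref{thmx-B}]
A section of the right-hand side of \eqref{eq-main-reduced} is a section $(Q,F,h)$ of $\vartheta(\sT)$ together with trivializations of the sections \eqref{eq-d}. These trivializations are the isomorphisms $\varphi_\alpha$. For $\sG=\B G$, we obtain Theorem \ref{thmx-A}. No choice has been made in the construction, so it commutes with base change and with isomorphisms.

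By \eqref{eq-omega}, a lift of $(Q,F,h)$ to $\Theta^+(\sT)$ is a trivialization of $\omega(Q,F,h)$. Thus \eqref{eq-main-full} is Theorem \ref{thmx-B}.
\end{proof}

\begin{rem}\label{rem-borel}
Suppose that $G$ has a Borel subgroup $B$. Then $\sT=\B T$ and $\sP_A=A[2]\oplus(\cX\otimes A(-1))$. The data of Theorem \ref{thmx-A} become a strict form $Q$, a morphism $F:H^{(2)}(\Lambda)\to\B^2A$, an isomorphism $h$, and isomorphisms $F(\alpha)\cong(\sL_\alpha|_B)^{Q(\alpha)}$ of $A$-gerbes.

Since $\Delta$ is a basis of its span $\Lambda_{\mathrm{sc}}$, there is an essentially unique pair $(F_{\mathrm{sc}},h_{\mathrm{sc}})$ on $\Lambda_{\mathrm{sc}}$ with the form $Q|_{\Lambda_{\mathrm{sc}}}$ and these values on $\Delta$. The datum $\varphi$ is an isomorphism between this pair and the restriction of $(F,h)$. We recover the statement of \cite[Theorem A]{Zhao}, with an explicit pair on $\Lambda_{\mathrm{sc}}$. We do not compare the two equivalences. They attach the same form $Q$ to a cover, namely the class of its restriction to $\B T$ in $\Sym^2\cX\otimes A(-1)$.
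\end{rem}

\subsection{Covers with a given quadratic form}

\begin{void}
Let $G\to S$ be a reductive group scheme and put $\pi_1G:=\Lambda/\Lambda_{\mathrm{sc}}$. Let $\Quad(\Lambda,A(-1))_{\mathrm{st}}$ be the sheaf of strict forms. A form $Q$ is strict precisely when the following square commutes:
\begin{equation}\label{eq-lifting}
\begin{tikzcd}[column sep=5em]
\Lambda_{\mathrm{sc}}\ar[r,"\alpha\mapsto\sL_\alpha^{Q(\alpha)}"]\ar[d]&\sP_A\ar[d,"\wt"]\\
\Lambda\ar[r,"b"]&\cX\otimes A(-1)
\end{tikzcd}
\end{equation}
Passing to the cofibers of the vertical arrows, we then obtain a morphism $\mathrm{ob}(Q):\pi_1G\to A[3]$.
\end{void}

\begin{cor}\label{cor-obstruction}
The following statements hold:
\begin{enumerate}
\item Let $Q$ be a strict form, and let $c$ be a bilinear form over $S$ with $Q(\lambda)=c(\lambda,\lambda)$. Covers of $G$ with quadratic form $Q$ are equivalent to null-homotopies of $\mathrm{ob}(Q)$.
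\item There is a triangle:
$$
\underline{\mathrm{Maps}}{}_{\Z}(\pi_1G,\B^2A)\to\uG_e(\B G,\B^4A(1))\to\Quad(\Lambda,A(-1))_{\mathrm{st}}.
$$
\end{enumerate}
\end{cor}
\begin{proof}
The section $s(c)$ of \S\ref{void-theta} has quadratic form $Q$, and its values $F(\lambda)$ are trivial. Subtracting it identifies the quadruples having form $Q$ with the diagonal fillers $\Lambda\to\sP_A$ of \eqref{eq-lifting}. These are the null-homotopies of $\mathrm{ob}(Q)$, which proves (1).

The case $c=0$ identifies the fiber in (2), so it remains to see that the second map is locally surjective. A form $c$ exists locally. Moreover $\mathrm{ob}(Q)$ vanishes locally, because the internal Hom from $\pi_1G$ to $A[3]$ lies in degrees $\le-1$.
\end{proof}

\begin{rem}
A form $c$ as in (1) exists whenever $\Lambda$ is constant or $2$ is invertible on $A(-1)$. If $A$ has invertible order, (2) is proved in \cite[\S5.1]{Zhao}. For simply connected $G$, it says that covers are the same as strict forms, over any base and for any order.
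\end{rem}

\begin{eg}\label{eg-gl}
Let $D$ be an Azumaya algebra of degree $n\ge2$ over a scheme $S$. Take $G=\mathrm{GL}_1(D)$ and $A=\mu_N$. Then $\Lambda=\Z^n$, $A(-1)=\Z/N$, and $\sP_A=\sP/N$. Let $Q=\sum_{i<j}x_ix_j$, the form of the second Chern class.

We have $\Lambda=\Lambda_{\mathrm{sc}}\oplus\Z e_1$. By Corollary \ref{cor-obstruction}, a cover with form $Q$ exists if and only if $b(e_1,-)=\det-x_1$ lifts to $\sP_A$. The character $\det$ lifts to $\sP$, by the reduced norm. A local splitting $D\cong\mathrm{End}(V)$ gives a lift of $x_1$, namely the first step of the universal flag in $V$. Tensoring $V$ by a line bundle tensors this lift by the same line bundle. The gerbe of lifts of $x_1$ to $\sP$ thus has class $\pm[D]$.

We conclude that \emph{a cover with form $Q$ exists if and only if $[D]$ is divisible by $N$ in $H^2(S,\Gm)$}. This fails for Hamilton's quaternions and $N=2$.
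\end{eg}

\begin{eg}\label{eg-sl8}
Let $D$ be a central simple algebra of degree $8$ over a field $k$ of any characteristic. Take $G=\mathrm{SL}_1(D)/\mu_2$ and $A=\mu_2$. Then $\Lambda=\Lambda_{\mathrm{sc}}+\Z\varpi$, with $\varpi=\frac12(1,1,1,1,-1,-1,-1,-1)$, and $\pi_1G=\Z/2$. The form $\frac12\sum x_i^2$ is integral and strict on $\Lambda$. Let $Q$ be its reduction modulo $2$.

The integral form gives a square like \eqref{eq-lifting} with $\sP$ in place of $\sP_A$. Hence $\mathrm{ob}(Q)$ is the image of a class in $\Ext^2(\Z/2,\Gm)$, which is the $2$-torsion of the Brauer group of $k$. This class is the obstruction to lifting the character $x_1+x_2+x_3+x_4$ paired with $\varpi$ to $\sP$. Using the determinant of the fourth step of the flag as in Example \ref{eg-gl}, we find that it equals $4[D]$. The map $\Ext^2(\Z/2,\Gm)\to\Ext^3(\Z/2,A)$ is injective, since its kernel consists of multiples of $2$.

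Thus \emph{a cover with form $Q$ exists if and only if $4[D]=0$}. Over a $p$-adic field, it exists for the split group, but not for its inner form defined by a division algebra.
\end{eg}

\subsection{Disconnected groups}

\begin{void}
Consider an extension of group schemes over a scheme $S$:
$$
1\to G\to\tilde G\to\Pi\to1,
$$
where $G$ is reductive and $\Pi$ is finite \'etale. The base change of $\B\tilde G\to\B\Pi$ along $S\to\B\Pi$ is $\B G$. Hence $\B\tilde G$ is a reductive gerbe over $\B\Pi$. In particular, $\Pi$ acts on the data $(\Lambda,\Delta,\sP,\{\sL_\alpha\})$ of $G$, and a quadruple over $\B\Pi$ is a $\Pi$-equivariant quadruple for $G$.
\end{void}

\begin{cor}\label{cor-disconnected}
The space $\Gamma_e(\B\tilde G,\B^4A(1))$ is equivalent to the space of $\Pi$-equivariant quadruples $(Q,F,h,\varphi)$ for $G$, together with a trivialization of the component of $\omega(Q,F,h)$ in the direct summand $\Gamma_e(\B\Pi,A(1)[5])$ of $\Gamma(\B\Pi,A(1)[5])$.
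\end{cor}
\begin{proof}
The complex $\Gamma(\B\tilde G/S,A(1)[4])$ is the fiber of the composition:
$$
\Gamma(\B\tilde G/\B\Pi,A(1)[4])\to\Gamma(\B\Pi,A(1)[5])\to\Gamma(\B\Pi/S,A(1)[5]).
$$
By Theorem \ref{thm-main} over the base $\B\Pi$, the sections of the source are the equivariant quadruples, and the first arrow is $\omega$.
\end{proof}

\begin{rem}
Suppose that $S$ is the spectrum of a field and that $A$ has invertible order. Then Corollary \ref{cor-disconnected} describes the covers of every affine group scheme $H$ of finite type. Indeed, we may pass to the perfection of the field, replace $H$ by $H_{\mathrm{red}}$, and divide by the unipotent radical. None of these operations changes the \'etale cohomology of the schemes $H^n$, and hence that of $\B H$.
\end{rem}

\begin{thebibliography}{SGA3}

\bibitem[AHI]{AHI} T.~Annala, M.~Hoyois, and R.~Iwasa, \emph{Algebraic cobordism and a Conner--Floyd isomorphism for algebraic K-theory}, J. Amer. Math. Soc. \textbf{38} (2025).

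\bibitem[AI]{AI} T.~Annala and R.~Iwasa, \emph{Motivic spectra and universality of K-theory}, arXiv:2204.03434.

\bibitem[BL]{BL} B.~Bhatt and J.~Lurie, \emph{Absolute prismatic cohomology}, arXiv:2201.06120.

\bibitem[BM]{BlM} S.~Blinstein and A.~Merkurjev, \emph{Cohomological invariants of algebraic tori}, Algebra Number Theory \textbf{7} (2013), no.~7.

\bibitem[BD]{BD} J.-L.~Brylinski and P.~Deligne, \emph{Central extensions of reductive groups by $K_2$}, Publ. Math. IH\'ES \textbf{94} (2001), 5--85.

\bibitem[Del]{Del} P.~Deligne, \emph{Extensions centrales de groupes alg\'ebriques simplement connexes et cohomologie galoisienne}, Publ. Math. IH\'ES \textbf{84} (1996), 35--89.

\bibitem[Dem]{Dem} M.~Demazure, \emph{D\'esingularisation des vari\'et\'es de Schubert g\'en\'eralis\'ees}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{7} (1974), 53--88.

\bibitem[GL]{GL} D.~Gaitsgory and S.~Lysenko, \emph{Parameters and duality for the metaplectic geometric Langlands theory}, Selecta Math. \textbf{24} (2018), 227--301.

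\bibitem[HS]{HS} T.~Holm and R.~Sjamaar, \emph{Torsion and abelianization in equivariant cohomology}, Transform. Groups \textbf{13} (2008), 585--615.

\bibitem[LM]{LM} D.~Laackman and A.~Merkurjev, \emph{Degree three cohomological invariants of reductive groups}, Comment. Math. Helv. \textbf{91} (2016), 493--518.

\bibitem[Mer]{Mer} A.~Merkurjev, \emph{Weight two motivic cohomology of classifying spaces for semisimple groups}, Amer. J. Math. \textbf{138} (2016).

\bibitem[SGA3]{SGA3} M.~Demazure and A.~Grothendieck (eds.), \emph{Sch\'emas en groupes III}, Lecture Notes in Math. \textbf{153}, Springer, 1970.

\bibitem[SZ]{SZ} L.~Shi and Y.~Zhao, \emph{What are the extended pure inner forms of a cover?}, arXiv:2506.08696.

\bibitem[Tan]{Tang} L.~Tang, \emph{Syntomic cycle classes and prismatic Poincar\'e duality}, Compos. Math. \textbf{160} (2024); arXiv:2210.14279.

\bibitem[Tit]{Tits} J.~Tits, \emph{Repr\'esentations lin\'eaires irr\'eductibles d'un groupe r\'eductif sur un corps quelconque}, J. Reine Angew. Math. \textbf{247} (1971), 196--220.

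\bibitem[Wei]{Wei} M.~Weissman, \emph{Covering groups and their integral models}, Trans. Amer. Math. Soc. \textbf{368} (2016), 3695--3725.

\bibitem[Zha]{Zhao} Y.~Zhao, \emph{\'Etale metaplectic covers of reductive group schemes}, arXiv:2204.00610.

\end{thebibliography}

\end{document}
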